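\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,tikz-cd,enumitem,hyperref}

\newtheorem{thmX}{Theorem}
\renewcommand{\thethmX}{\Alph{thmX}}
\newtheorem{corX}[thmX]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{constr}[thm]{Construction}
\newtheorem{setup}[thm]{Setup}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbf{A}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\C}{\mathrm{C}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\fix}{\mathrm{fix}}
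\newcommand{\mov}{\mathrm{mov}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\pt}{\mathrm{pt}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Maps}{Maps}

\title{Virtual localization by deformation invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a split torus $T$ act on a quasi-smooth derived Deligne--Mumford stack $X$, with fixed locus $i : Z \to X$.
Aranha, Khan, Latyntsev, Park and Ravi computed the inverse of $i_*$ on localized equivariant Chow groups, and so obtained the virtual localization formula over any base field and with no global resolution.
We give a shorter proof of their theorem.
The deformation of $X$ to the normal bundle of $Z$ is a quasi-smooth family over $\A^1$, and concentration on its total space shows that restriction to a fibre is an isomorphism.
The theorem then follows from the usual properties of quasi-smooth Gysin maps.
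We also give direct proofs of concentration and of the facts about fixed loci that are needed.
\end{abstract}

\maketitle
\tableofcontents

\setlength{\parindent}{0em}
\parskip 0.6em

\section*{Introduction}

\subsection{Localization for smooth schemes}

Consider an action of a split torus $T$ on a scheme $X$ of finite type over a field, with fixed locus $i : Z \to X$.
Write $\CH^T_*(X)_\loc$ for the rational equivariant Chow group with the first Chern classes of all nontrivial characters inverted.
By Edidin and Graham \cite{EG}, the map
\[ i_* : \CH^T_*(Z)_\loc \to \CH^T_*(X)_\loc \]
is bijective.
This is called \emph{concentration}.
When $X$ is smooth, the inverse is $i^!(-) \cap e(N)^{-1}$, where $N$ is the normal bundle.

If $X$ is only quasi-smooth, then $X$ and its derived fixed locus still have virtual fundamental classes.
But $i$ need not be quasi-smooth, and its normal bundle $N^\vir$ is a perfect complex that may have no global resolution.
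So neither $i^!$ nor $e(N)$ has an evident meaning.

\subsection{Virtual localization}

The following is the main result of Aranha, Khan, Latyntsev, Park and Ravi \cite[Thms.~A, C, D]{virloc}.
We work over a noetherian ring $k$, for instance an arbitrary field.

\begin{thmX}\label{thm:main}
Let $X$ be a quasi-smooth derived Deligne--Mumford stack of finite type over $k$, with an action of a split torus $T$.
Let $i : Z = X^{rhT} \to X$ be its reparametrized homotopy fixed point stack, which is $X^{hT}$ if $X$ is a derived scheme or algebraic space.
Then $i$ is a closed immersion, $Z$ is quasi-smooth, and the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item
There are a canonical invertible Euler class $e_T(N^\vir)$ and a canonical Gysin map $i^!_T : \CH^T_*(X)_\loc \to \CH^T_*(Z)_\loc$ such that
\[ i^!_T \, i_* = (-) \cap e_T(N^\vir), \qquad i^!_T \, p^! = q^!, \]
where $p$ and $q$ are the structure morphisms of $X$ and $Z$.
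\item
The map $i_* : \CH^T_*(Z)_\loc \to \CH^T_*(X)_\loc$ is invertible, and
\[ (i_*)^{-1} = i^!_T(-) \cap e_T(N^\vir)^{-1}. \]
\end{enumerate}
\end{thmX}

\begin{corX}\label{cor:main}
In $\CH^T_*(X)_\loc$ one has
\[ [X]^\vir = i_*\big([Z]^\vir \cap e_T(N^\vir)^{-1}\big). \]
\end{corX}

Our purpose is to give a simpler proof.
As in \cite{virloc}, we prove the statements for Borel--Moore chains with coefficients in any oriented $\mathbf{Q}$-linear motivic ring spectrum.
The operations $e_T$ and $i^!_T$ that we obtain are the same as theirs (Remark~\ref{rem:compare}).

Here is the argument.
Let $D \to \A^1$ be the deformation to the derived normal bundle $\pi : N \to Z$.
Its fibres over $1$ and $0$ are $X$ and $N$.
Although $i$ need not be quasi-smooth, \emph{the family $D$ is quasi-smooth}, as one sees from its local equations.
Its fixed points all lie in $Z \times \A^1$.
By concentration on $D$ and homotopy invariance, $[D]^\vir$ is therefore the push-forward of a constant family of classes $\alpha \times \A^1$, with $\alpha \in \CH^T_*(Z)_\loc$.
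Restricting to the two fibres gives
\[ [X]^\vir = i_*\alpha, \qquad \pi^![Z]^\vir = 0_*\alpha. \]
By the definition of the Euler class, the second equation says that $\alpha = [Z]^\vir \cap e_T(N^\vir)^{-1}$.
This is Corollary~\ref{cor:main}.
The same two restriction maps define $i^!_T$ and prove Theorem~\ref{thm:main}.

\subsection{Relation with earlier proofs}

Graber and Pandharipande \cite{GP} proved Corollary~\ref{cor:main} over $\mathbf{C}$, given a smooth equivariant embedding and a global resolution of the obstruction theory.
Chang, Kiem and Li \cite{CKL} required only a global resolution of $N^\vir$.
The plan of deriving the formula from a Gysin map along $i$ is theirs.

To dispense with resolutions, \cite{virloc} extends the theory of Gysin maps to a class of morphisms that are not quasi-smooth.
This uses the algebraicity of general normal deformations \cite{HKR,HLP}, a specialization map, its compatibility with push-forward and pull-back, and a new functoriality theorem proved by a double deformation \cite[\S\S 2.1--2.3]{virloc}.
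A categorical version is in \cite{KhRa}.
We need none of this extension.
The proofs below use only push-forward along closed immersions and pull-back along quasi-smooth morphisms, which is the theory \cite{Kha} that \cite{virloc} also starts from.

The other inputs of \cite{virloc} are the concentration theorem of \cite{constack}, an analysis of fixed loci that relies on the mapping stack theorem of \cite{HLP} and the Sumihiro theorem of \cite{AHR}, and the invariance of Borel--Moore chains under finite gerbes.
We replace the first two by short direct arguments.
The third is unnecessary, because we never ask that $T$ act trivially on $Z$.
We do not treat the variant for perfect obstruction theories outlined in \cite[App.~B]{virloc}.

Several ingredients are borrowed.
The definition of the Euler class, the homotopy invariance statement behind it, and the idea of checking that statement on strata come from \cite[\S 1]{virloc}.
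Proving concentration by noetherian induction is a classical method; see \cite{Tho,constack}.
The space $D$ is due to Khan--Rydh and Hekking \cite{KhRy,Hek,HKR}.
Its quasi-smoothness is a variant of a theorem of Zhao \cite{Zha}: over $\mathbf{C}$, the derived blow-up of a quasi-smooth stack in a quasi-smooth substack is quasi-smooth.
For blow-ups in fixed loci see also \cite{KLS,HRS}.
Zhao combines his result with a vanishing theorem for coherent sheaves to prove K-theoretic virtual localization for derived schemes.
The step that we have not found in the literature is to apply concentration to the quasi-smooth total space $D$ and read off Theorem~\ref{thm:main} from its fibres.

\subsection{Outline}

Section~\ref{sec:euler} proves concentration and constructs the Euler class.
Section~\ref{sec:gysin} contains the main argument.
Section~\ref{sec:formula} deduces Theorem~\ref{thm:main} and Corollary~\ref{cor:main}.
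Appendix~\ref{sec:fixed} treats the fixed locus of a Deligne--Mumford stack.

\subsection{Conventions and notation}

\subsubsection{Stacks}

A \emph{stack} is a derived $1$-Artin stack whose classical truncation is of finite type over $k$, with quasi-compact and separated diagonal.
We put $\pt = \Spec(k)$.
Fibre products and zero loci are derived, and the grading is cohomological.
A morphism of stacks is \emph{quasi-smooth} if its cotangent complex is perfect of Tor-amplitude $\geq -1$.
For a connective complex $\cE$ we put $\V(\cE) = \Spec\Sym(\cE)$.
Except in Subsection~\ref{ssec:def} and Appendix~\ref{sec:fixed}, stacks carry $T$-actions, and morphisms, substacks and complexes are equivariant.

\subsubsection{Localized chains}

Fix an oriented $\mathbf{Q}$-linear commutative motivic ring spectrum $\Lambda$ over $k$.
For $Y \to S$, let $\C(Y/S)$ be the complex of periodized Borel--Moore chains of $[Y/T]$ over $[S/T]$ with coefficients in $\Lambda$, localized at the classes $c_1(\chi)$ of all nontrivial characters $\chi$ of $T$.
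When $\Lambda$ is rational motivic cohomology, $H_0\,\C(Y/\pt) = \CH^T_*(Y)_\loc$.
We use the following standard properties \cite[\S\S 2--3]{Kha}.
They hold before localization, and localization is exact.

\begin{enumerate}[label=(B\arabic*)]
\item\label{B:funct}
Closed immersions $f$ over $S$ have push-forwards $f_*$, and quasi-smooth morphisms $g$ over $S$ have Gysin pull-backs $g^!$.
Both are compatible with composition, and $g^! f_* \simeq f'_* g'^!$ for the base changes $f'$ and $g'$ in a cartesian square.

\item\label{B:loc}
A closed immersion $f : Y' \to Y$ gives an exact triangle
\[ \C(Y'/S) \xrightarrow{f_*} \C(Y/S) \to \C((Y \smallsetminus Y')/S), \]
and Gysin pull-backs induce morphisms of these triangles.
In particular $f_*$ is invertible if $f$ is surjective.

\item\label{B:htp}
Gysin pull-back along the projection of a vector bundle is invertible.

\item\label{B:prod}
There are associative and unital products $\circ : \C(Y'/Y) \otimes \C(Y/S) \to \C(Y'/S)$, with $f_*(a \circ b) \simeq f_*(a) \circ b$ and $g^!(a \circ b) \simeq g^!(a) \circ b$ for morphisms $f$, $g$ over $Y$.
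For $Y' = Y$ this is the cap product with the ring $\C(Y/Y)$ of localized cochains.
\end{enumerate}

The virtual class of a quasi-smooth morphism $p : Y \to S$ is $[Y/S]^\vir = p^!(1)$.

\section{Euler classes}\label{sec:euler}

This section treats the linear case.
We show that for the total space of a moving two-term complex, both the zero section and the projection induce isomorphisms (Proposition~\ref{prop:htp}).
The Euler class is the ratio of the two.

\subsection{Concentration}

For a geometric point $y$ of a stack $Y$, let $G_y$ be its automorphism group in $[Y/T]$.
We call $y$ \emph{fixed} if the canonical homomorphism $G_y \to T$ is surjective.

\begin{prop}\label{prop:conc}
Let $f : Y' \to Y$ be a closed immersion over $S$ whose image contains all fixed points.
Then $f_* : \C(Y'/S) \to \C(Y/S)$ is invertible.
\end{prop}

\begin{proof}
By \ref{B:loc} we must show that $\C(Y/S) = 0$ if $Y$ is nonempty and has no fixed points.
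By \ref{B:loc} and noetherian induction, it is enough to prove this for some nonempty invariant open of $Y_\red$.
We will find one on which the line bundle $\cL_\chi$ of a nontrivial character $\chi$ is equivariantly trivial.
There $c_1(\chi)$ acts both by zero and invertibly, so the localized chains vanish.

A reduced algebraic stack with quasi-compact inertia has a dense open substack which is a gerbe \cite[Tag~06RC]{SP}.
After shrinking we obtain a nonempty open $\cU \subseteq [Y_\red/T]$ which is a gerbe over an integral affine scheme $\Spec(B)$.
Let $\kappa$ be an algebraic closure of the fraction field of $B$, so that $\cU_\kappa \simeq BG_y$ for a $\kappa$-point $y$.
The image of $G_y$ is a proper closed subgroup of $T_\kappa$, so it is killed by some nontrivial character $\chi$.
By flat base change,
\[ H^0(\cU, \cL_\chi) \otimes_B \kappa \simeq H^0(BG_y, \cL_\chi) \simeq \kappa. \]
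Hence some section of $\cL_\chi$ on $\cU$ is nonzero at $y$.
Its non-vanishing locus is the required open.
\end{proof}

\subsection{Homotopy invariance}

\begin{defn}\label{defn:moving}
A perfect complex $\cE$ of Tor-amplitude $[-1,0]$ on a stack $Z$ is \emph{moving} if, for every geometric point $z$ and every $j$, no nonzero vector of $H^j(z^*\cE)^\vee$ has a stabilizer in $G_z$ that surjects onto $T$.
\end{defn}

If $Z$ has finite stabilizers and trivial $T$-action, this says that the weight zero part of $\cE$ vanishes.

\begin{prop}\label{prop:htp}
Let $\cE$ be a moving complex on a stack $Z$ over $S$.
Let $\pi : E = \V(\cE) \to Z$ be the projection, which is quasi-smooth, and let $0 : Z \to E$ be the zero section.
Then both maps
\[ 0_*,\ \pi^! : \C(Z/S) \to \C(E/S) \]
are invertible.
\end{prop}

\begin{proof}
A geometric point $v$ of $E$ over $z$ is a vector in $H^0(z^*\cE)^\vee$, and $G_v$ is its stabilizer in $G_z$.
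So all fixed points of $E$ lie in the zero section, and $0_*$ is invertible by Proposition~\ref{prop:conc}.

For $\pi^!$, property \ref{B:loc} and noetherian induction let us replace $Z$ by a nonempty invariant open of $Z_\red$.
We may thus assume that $Z$ is classical and that the cohomology sheaves $\cH^{-1}$ and $\cH^0$ of $\cE$ are locally free.
Their formation then commutes with base change, so they are moving.
The triangle $\cH^{-1}[1] \to \cE \to \cH^0$ factors $\pi$ as
\[ E \xrightarrow{\ \rho\ } Y := \V(\cH^{-1}[1]) \xrightarrow{\ \sigma\ } Z. \]
Both $\sigma$ and its zero section $Z \to Y$ are surjective closed immersions.

The morphism $\rho$ is smooth, and its base change along $Z \to Y$ is the vector bundle $\V(\cH^0)$.
Hence $\rho^!$ is invertible by \ref{B:funct}--\ref{B:htp}.
Next, $Y$ is the self-intersection of the zero section $0_F$ of the vector bundle $F = \V(\cH^{-1})$.
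Base change gives $\sigma_* \sigma^! \simeq 0_F^! \, 0_{F*}$.
Here $\sigma_*$ is invertible by \ref{B:loc}, $0_F^!$ by \ref{B:htp}, and $0_{F*}$ by the first paragraph.
So $\sigma^!$ is invertible, and therefore so is $\pi^! \simeq \rho^!\sigma^!$.
\end{proof}

\subsection{Euler classes}

\begin{constr}\label{constr:euler}
Following \cite[\S 1.4]{virloc}, define the Euler class of a moving complex $\cE$ by
\[ e_T(\cE) := (\pi^!)^{-1}\, 0_*(1) \in \C(Z/Z). \]
By \ref{B:prod} we have $0_*(b) \simeq 0_*(1) \circ b \simeq \pi^!(e_T(\cE) \circ b)$.
Thus for every base $S$,
\begin{equation}\label{eq:euler}
(\pi^!)^{-1}\, 0_* \simeq (-) \cap e_T(\cE) \quad\text{on } \C(Z/S).
\end{equation}
The left side is invertible by Proposition~\ref{prop:htp}.
Taking $S = Z$ shows that $e_T(\cE)$ is a unit.
\end{constr}

\begin{rem}
For a vector bundle, $e_T$ is the usual Euler class $0^!0_*(1)$.
Suppose $\cE = [\cE^{-1} \to \cE^0]$ is a complex of moving vector bundles.
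Let $s : E \to \V(\cE^0)$ be the inclusion and $\pi_0 : \V(\cE^0) \to Z$ the projection.
Since $s$ is a base change of the zero section of $\V(\cE^{-1})$, we have $s_*\pi^! \simeq \pi_0^!(- \cap e(\cE^{-1}))$.
Evaluating on $e_T(\cE)$ gives $e(\cE^0) \simeq e_T(\cE)\, e(\cE^{-1})$.
So $e_T(\cE)$ is the class used in \cite{GP,CKL} in that case.
\end{rem}

\section{Gysin pull-backs}\label{sec:gysin}

We first write down equations for the deformation to the normal bundle (Proposition~\ref{prop:D}).
We then compare its two fibres to obtain $i^!_T$ and its properties (Theorem~\ref{thm:gysin}).

\subsection{Deformation to the normal bundle}\label{ssec:def}

The torus plays no role in this subsection.
Let $\A^1 = \Spec k[t]$.
For a derived $k[t]$-algebra $R$, write $R/t = R \otimes^{\mathbf{L}}_{k[t]} k$, where $t$ acts on $k$ by zero.
For a closed immersion $i : Z \to X$, define an \'etale sheaf over $\A^1$ by
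\[ D_{Z/X}(R) = X(R) \times_{X(R/t)} Z(R/t). \]
This is functorial in $i$ and commutes with base change in $X$.
There are evident morphisms
\[ Z \times \A^1 \xrightarrow{\ j\ } D_{Z/X} \to X \times \A^1 \]
whose composite is $i \times \mathrm{id}$.
Put $\cN = L_{Z/X}[-1]$, and let $\pi : N = \V(\cN) \to Z$ be the derived normal bundle.

\begin{prop}\label{prop:D}
Suppose $Z$ and $X$ are quasi-smooth over a stack $S$, and put $D = D_{Z/X}$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item
Over $\Gm$, the morphism $j$ is $i \times \mathrm{id} : Z \times \Gm \to X \times \Gm$.
Over $0$, it is the zero section $Z \to N$.
\item
$D$ is affine over $X \times \A^1$ and quasi-smooth over $S \times \A^1$, and $j$ is a closed immersion.
\end{enumerate}
\end{prop}

\begin{proof}
(i) If $t$ is invertible in $R$, then $R/t = 0$ and $D(R) = X(R)$.
If $R$ lies over $0 \in \A^1$, then $R/t$ is the trivial square-zero extension $R \oplus R[1]$.
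Its augmentation gives a map $D(R) \to Z(R)$, whose fibre over $z$ is
\[ \mathrm{Fib}\big(\Maps(z^*L_Z, R[1]) \to \Maps(z^*i^*L_X, R[1])\big) \simeq \Maps(z^*\cN, R). \]
So $D(R) = N(R)$, and $j$ picks out the zero map.

(ii) The first two assertions are smooth-local on $S$ and $X$.
We may therefore assume that $S$ is affine and that $X$ is closed in an affine $U$ smooth over $S$.
Since $X$ and $Z$ are quasi-smooth over $S$, the complexes $L_{X/U}[-1]$ and $L_{Z/U}[-1]$ are locally free of finite rank.
A closed immersion with this property is locally a derived zero locus \cite[Prop.~2.3.8]{KhRy}.
After shrinking $U$, then, $X$ and $Z$ are the zero loci of morphisms $f : U \to \A^m$ and $g : U \to \A^l$.

The fibre sequence $R \xrightarrow{t} R \to R/t$ identifies $D_{0/\A^m}$ with $\A^m \times \A^1$.
The map to $\A^m$ is $(v,t) \mapsto tv$, and $0 \times \A^1$ is the locus $v = 0$.
By base change along $f$, and similarly along $g$,
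\begin{align*}
D_{X/U} &= \{ f(u) = tv \} \subseteq U \times \A^m \times \A^1, \\
D_{Z/U} &= \{ g(u) = tw \} \subseteq U \times \A^l \times \A^1,
\end{align*}
and $X \times \A^1$ is the zero locus of $v$ in $D_{X/U}$.
The definition gives $D_{Z/U}(R) = D_{X/U}(R) \times_{X(R/t)} Z(R/t)$, and hence
\[ D \simeq (X \times \A^1) \times_{D_{X/U}} D_{Z/U}. \]
So $D$ is cut out by $m$ equations in $D_{Z/U}$, which is cut out by $l$ equations in $U \times \A^l \times \A^1$.
In particular $D$ is affine, and it is quasi-smooth over $S \times \A^1$.

Finally, $j$ is a closed immersion because $i \times \mathrm{id}$ is one and $D \to X \times \A^1$ is affine.
\end{proof}

\subsection{Restriction to the fibres}

\begin{setup}\label{setup}
Let $p : X \to S$ and $q : Z \to S$ be quasi-smooth, and let $i : Z \to X$ be a closed immersion over $S$, all $T$-equivariant.
Then $\cN = L_{Z/X}[-1]$ is perfect of Tor-amplitude $[-1,0]$.
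We assume that $Z$ contains all fixed points of $X$ and that $\cN$ is moving.
\end{setup}

The constructions of Subsection~\ref{ssec:def} are pulled back from those for $[Z/T] \to [X/T]$.
They are therefore equivariant, with $T$ acting trivially on $\A^1$.
The fibres over $0$ and $1$ give cartesian squares
\[
\begin{tikzcd}
Z \ar{r} \ar{d}{0} & Z \times \A^1 \ar{d}{j} & Z \ar{l} \ar{d}{i} \\
N \ar{r}{a_0} & D & X. \ar{l}[swap]{a_1}
\end{tikzcd}
\]
The horizontal arrows are quasi-smooth, as they are base changes of sections of $\A^1$.

\begin{thm}\label{thm:gysin}
In Setup~\ref{setup}, the map $a_1^! : \C(D/S) \to \C(X/S)$ is invertible.
The Gysin map
\[ i^!_T := (\pi^!)^{-1} \, a_0^! \, (a_1^!)^{-1} : \C(X/S) \to \C(Z/S) \]
admits canonical homotopies
\[ i^!_T \, i_* \simeq (-) \cap e_T(\cN), \qquad i^!_T \, p^! \simeq q^!. \]
\end{thm}

\begin{proof}
The complement of $Z \times \A^1$ in $D$ is the union of $(X \smallsetminus Z) \times \Gm$ and $N \smallsetminus Z$.
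Neither has a fixed point.
Let $\mathrm{pr} : Z \times \A^1 \to Z$ be the projection.
By Proposition~\ref{prop:conc} and \ref{B:htp}, the map
\[ J := j_* \, \mathrm{pr}^! : \C(Z/S) \to \C(D/S) \]
is invertible.
Property \ref{B:funct}, applied to the two squares above, gives
\begin{equation}\label{eq:J}
a_1^! \, J \simeq i_*, \qquad a_0^! \, J \simeq 0_*.
\end{equation}
Since $i_*$ is invertible by Proposition~\ref{prop:conc}, so is $a_1^!$.
Thus $i^!_T$ is defined, and by \eqref{eq:J} and \eqref{eq:euler},
\[ i^!_T \, i_* \simeq (\pi^!)^{-1} a_0^! \, J \simeq (\pi^!)^{-1} \, 0_* \simeq (-) \cap e_T(\cN). \]

The structure morphism $d : D \to S$ is quasi-smooth by Proposition~\ref{prop:D}.
We have $d a_1 \simeq p$ and $d a_0 \simeq q \pi$, so \ref{B:funct} gives $a_1^! d^! \simeq p^!$ and $a_0^! d^! \simeq \pi^! q^!$.
Therefore
\[ i^!_T \, p^! \simeq (\pi^!)^{-1} a_0^! \, d^! \simeq q^!. \qedhere \]
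\end{proof}

\section{Virtual localization formula}\label{sec:formula}

We state the formula in the generality of Setup~\ref{setup}, and then specialize to the fixed locus.

\subsection{The general formula}

\begin{thm}\label{thm:general}
In Setup~\ref{setup}, the map $i_* : \C(Z/S) \to \C(X/S)$ is invertible, and there are canonical homotopies
\begin{align*}
(i_*)^{-1} &\simeq i^!_T(-) \cap e_T(\cN)^{-1}, \\
[X/S]^\vir &\simeq i_*\big([Z/S]^\vir \cap e_T(\cN)^{-1}\big).
\end{align*}
\end{thm}

\begin{proof}
Invertibility is Proposition~\ref{prop:conc}.
By Theorem~\ref{thm:gysin}, $i^!_T(-) \cap e_T(\cN)^{-1}$ is a left inverse of $i_*$, so it is the inverse.
Now evaluate it on $p^!(1)$ and use $i^!_T \, p^!(1) \simeq q^!(1)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:main}}

By Proposition~\ref{prop:fixed}, the morphism $i : X^{rhT} \to X$ satisfies the hypotheses of Setup~\ref{setup} with $S = \pt$.
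Its conormal complex $\cN$ is the moving part of $i^*L_X$, which is the dual of $N^\vir$.
We put $e_T(N^\vir) = e_T(\cN)$.
Theorems~\ref{thm:gysin} and~\ref{thm:general} give all the assertions at the level of chains.
For Chow groups, take $\Lambda$ to be rational motivic cohomology and pass to $H_0$. \qed

\begin{rem}\label{rem:compare}
These operations agree with those of \cite{virloc}.
The Euler class has the same definition.
Their Gysin map is $(\pi^!)^{-1} \mathrm{sp}$, where the specialization map $\mathrm{sp}$ comes from the boundary map of the localization triangle of $N \subseteq D$.
Boundary maps commute with $j_*$, and specialization in the constant family $Z \times \A^1$ is the identity.
Hence $\mathrm{sp}\, i_* \simeq 0_*$.
Since $i_*$ is invertible, \eqref{eq:J} gives $\mathrm{sp} \simeq a_0^! (a_1^!)^{-1}$.

For Deligne--Mumford stacks, \cite{virloc} first passes to an isogenous torus $T'$ that acts trivially on $Z$.
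It then transports the operations to $T$ by push-forward along the gerbes $[Y/T'] \to [Y/T]$.
These push-forwards commute with the maps in \ref{B:funct}, so the transported operations are the ones constructed here directly for $T$.
\end{rem}

\appendix

\section{Fixed loci of torus actions on Deligne--Mumford stacks}\label{sec:fixed}

This appendix verifies the hypotheses of Setup~\ref{setup} for $X^{rhT}$.
The statements are essentially contained in \cite[App.~A]{virloc}, and reparametrization goes back to \cite{Kre,AHR}.
We use Romagny's description of fixed points by sections of the stabilizer \cite{Rom}.
To prove closedness we look at infinitesimal neighbourhoods of the unit of the stabilizer, in the manner of Drinfeld's treatment of algebraic spaces \cite{Dri}; compare also \cite[App.~C]{ER}.

\subsection{Statement}

Let $X$ be a quasi-smooth derived Deligne--Mumford stack with $T$-action.
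For $n \geq 1$, let $[n] : T \to T$ be the $n$th power map.
Let $X_n$ be the homotopy fixed point stack for the action of $T$ on $X$ through $[n]$.
Thus $X_n(R)$ is the space of equivariant morphisms $\Spec(R) \to X$ for this action, with $T$ acting trivially on $\Spec(R)$.
In particular $X_1 = X^{hT}$.
The original action commutes with the action through $[n]$, so $T$ acts on $X_n$ and $X_n \to X$ is equivariant.

The maps $[n]$ are cofinal among isogenies of split tori onto $T$.
So the reparametrized homotopy fixed point stack $X^{rhT}$ of \cite{virloc} is the colimit of the $X_n$, ordered by divisibility.

Call $n$ \emph{sufficiently divisible} if it is a multiple of the order of the automorphism group of every geometric point of $X$.
Such $n$ exist because the inertia of the classical truncation is quasi-finite and of finite type.
If $X$ is a derived algebraic space, every $n$ is sufficiently divisible.

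\begin{prop}\label{prop:fixed}
Let $n$ be sufficiently divisible and put $Z = X_n$.
Then $Z \simeq X^{rhT}$.
It is quasi-smooth, and $i : Z \to X$ is a closed immersion whose image contains all fixed points.
The complex $\cN = L_{Z/X}[-1]$ is the sum $(i^*L_X)^\mov$ of the nonzero weight spaces of $i^*L_X$, and it is moving.
\end{prop}

\subsection{The classical truncation}

In this subsection we work with classical schemes and with the classical truncation $X_{\mathrm{cl}}$.
For $x : A \to X_{\mathrm{cl}}$, let $G_x$ be the automorphism group of $x$ in $[X_{\mathrm{cl}}/T]$.
The homomorphism $\alpha : G_x \to T_A$ is a base change of the diagonal of $X_{\mathrm{cl}}$.
So it is unramified, separated and of finite presentation, and in particular $G_x$ is a scheme.
Its kernel is the automorphism group of $x$ in $X_{\mathrm{cl}}$.
Since the diagonal of $\alpha$ is open and closed, we have:
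\begin{itemize}
\item[$(*)$]
Let $H$ be an $A$-scheme with connected fibres and a section.
Two $A$-morphisms $H \to G_x$ are equal if they agree on the section and have the same composite with $\alpha$.
\end{itemize}

A lift of $x$ to $X_n$ is an extension of $x$ to a morphism $BT_A \to [X_{\mathrm{cl}}/T]$ over $B[n] : BT \to BT$.
Equivalently, it is a homomorphism $s : T_A \to G_x$ with $\alpha s = [n]$.
By $(*)$ there is at most one lift.

\begin{lem}\label{lem:classical}
For sufficiently divisible $n$, the classical truncation of $X_n$ is a closed substack $F \subseteq X_{\mathrm{cl}}$.
It does not depend on $n$, and it contains all fixed points.
\end{lem}

\begin{proof}
Consider the following conditions on $x : A \to X_{\mathrm{cl}}$.
\begin{enumerate}[label=(\alph*)]
\item $x$ lifts to $X_n$.
\item $\alpha$ is \'etale along the unit section.
\item For all $m$, the map $G_x^{(m)} \to T_A^{(m)}$ of $m$th infinitesimal neighbourhoods of the unit sections is invertible.
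\end{enumerate}
Since $\alpha$ is unramified, $\cO(G_x^{(m)})$ is a quotient of the finite free $\cO_A$-module $\cO(T_A^{(m)})$, compatibly with base change.
So (c) is represented by a closed substack $F \subseteq X_{\mathrm{cl}}$, cut out by the coordinates of the elements of the kernels.
Clearly (b) implies (c).
For noetherian $A$, (c) implies (b), because $\alpha$ then induces isomorphisms of completed local rings along the unit section.
It remains to show that (a) and (b) are equivalent.
Indeed, every classical point of $X_n$ will then lie in $F$, and the unique lifts of the \'etale charts of $F$ will glue.

Assume (a).
The base change of $\alpha$ along $[n]$ is unramified and has a section through the unit, given by $s$.
This section is an open immersion, so the base change is \'etale along the unit section.
As $[n]$ is faithfully flat, (b) follows.

Assume (b).
Then $G_x$ is smooth over $A$ along the unit section.
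Consequently the identity components of its fibres form a smooth open subgroup $G^0$ \cite[Exp.~VI$_{\mathrm{B}}$, Thm.~3.10]{SGA3}.
The homomorphism $\alpha : G^0 \to T_A$ is \'etale and surjective, as one checks on fibres.
By $(*)$, applied to the commutator map on $G^0 \times_A G^0$, the group $G^0$ is commutative.
The kernel $K$ of $G^0 \to T_A$ is \'etale over $A$, and its geometric fibres are killed by $n$.
So $K$ is killed by $n$, and the endomorphism $g \mapsto g^n$ of $G^0$ factors as $s\alpha$ for a homomorphism $s : T_A = G^0/K \to G^0$.
From $\alpha s \alpha = [n] \alpha$ we get $\alpha s = [n]$, which is (a).

Finally, at a fixed geometric point, $\alpha$ is a surjection onto a smooth group over a field.
It is therefore flat, hence \'etale, and (b) holds.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:fixed}}

We use Lurie's criterion \cite[Thm.~C.0.9]{TV}: a derived stack (in the sense of an \'etale hypersheaf) is Artin if its classical truncation is Artin and it is nilcomplete, is infinitesimally cartesian, and has a cotangent complex.

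The space $X_n(R)$ is the totalization of the cosimplicial space $X(R \otimes_k \cO(T^\bullet))$.
Each $\cO(T^r)$ is flat over $k$, so $X_n$ inherits descent, nilcompleteness and the infinitesimal cartesian property from $X$.
For $z \in X_n(R)$, the complex $z^*L_X$ lives on $BT_R$ and so is graded by the characters of $T$.
Let $M$ be a connective $R$-module, placed in weight zero.
The space of extensions of $z$ to $R \oplus M$ is
\[ \Maps_{BT_R}(z^*L_X, M) \simeq \Maps_R\big((z^*L_X)^\fix, M\big), \]
where $(-)^\fix$ is the weight zero part.
Hence $X_n$ has cotangent complex $(i^*L_X)^\fix$, and $i^*L_X \to L_{X_n}$ is the projection.

By the criterion and Lemma~\ref{lem:classical}, $Z = X_n$ is a derived Deligne--Mumford stack with truncation $F$.
So $i$ is a closed immersion whose image contains all fixed points.
The stack $Z$ is quasi-smooth because $L_Z$ is a direct summand of $i^*L_X$, and $\cN \simeq (i^*L_X)^\mov$.
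Each transition map $X_n \to X_{nm}$ is an isomorphism on truncations.
It is also an isomorphism on cotangent complexes, since multiplying the weights by $m$ does not change the weight zero part.
Such a map is invertible \cite[Cor.~25.3.6.6]{Lur}, so $Z \simeq X^{rhT}$.

It remains to see that $\cN$ is moving.
Let $z$ be a geometric point of $Z$, with corresponding homomorphism $s : T \to G_z$.
The group $G_z$ is the same for $Z$ and for $X$, and it is \'etale over $T$.
A closed subgroup of $G_z$ that surjects onto $T$ has full dimension.
It therefore contains the identity component, and hence $s(T)$.
But the subrepresentation $H^j(z^*\cN) \subseteq H^j(z^*L_X)$ is the sum of the nonzero weight spaces of $s$.
So $s(T)$ fixes no nonzero vector of its dual. \qed

\end{document}
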